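\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{res}{Main result}
\newtheorem*{plan}{Plan}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathsf{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
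\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{On the sharp condition and the optimal rate for the parabolic limit of stochastic transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A linear transport equation on $\T^d$, $d\geq2$, with a rough drift, no molecular diffusion and an incompressible Stratonovich noise with It\^o corrector $\nu\Delta$ is considered. Galeati proved that its solutions approach those of a deterministic parabolic equation when the Fourier coefficients $\theta_k$ of the noise vanish uniformly in $k$. It is shown that pointwise convergence is sufficient, and also necessary. For noises without any symmetry or regularity, the solutions adapted to the noise converge if and only if the noise tends to zero in distributions; in particular $d$ Brownian motions are enough. For Galeati's noises and smooth drifts, the worst case error in $H^{-s}$, $s>1+d/2$, is comparable to $\sup_k|\theta_k|/|k|$.
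\end{abstract}

\section{Introduction}

The object of this paper is the stochastic transport linear equation
\begin{equation}\label{STLE}\tag{STLE}
\diff u=b\cdot\nabla u\diff t+\sum_\alpha\sigma_\alpha\cdot\nabla u\circ\diff W_\alpha,\qquad u(0)=u_0\in L^2,
\end{equation}
on the torus $\T^d$, $d\geq 2$. The drift $b$ is deterministic, the $W_\alpha$ are independent Brownian motions, and the $\sigma_\alpha$ are divergence free vector fields such that
\begin{equation}\label{COV}\tag{COV}
\sum_\alpha\sigma_\alpha(x)\otimes\sigma_\alpha(x)=2\nu I\quad\text{for a.e. }x.
\end{equation}
This identity says that the It\^o--Stratonovich corrector is $\nu\Delta$, so that the mean of $u$ solves
\begin{equation}\label{PE}
\partial_tv=\nu\Delta v+b\cdot\nabla v,\qquad v(0)=u_0.
\end{equation}
We ask for which sequences of noises $W^N=\sum_\alpha\sigma^N_\alpha W_\alpha$ the solutions themselves converge to $v$.

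Galeati \cite{Gal} considered homogeneous isotropic noises with Fourier coefficients $\theta^N_k$, which we normalize by $\sum_k(\theta^N_k)^2=1$. For a large class of drifts, he proved that all energy solutions converge to $v$ provided that
\begin{equation}\label{old}
\sup_k|\theta^N_k|\to0 .
\end{equation}
This limit has since been extended to the 2D Euler equations \cite{FGL1}, to bounded domains \cite{FGL2}, to manifolds \cite{Hua} and to oscillating correctors \cite{BMM}. It has been quantified by powers of $\sup_k|\theta_k|$ in \cite{FGL3}, its fluctuations are described in \cite{GL}, and stronger topologies are reached in \cite{Agr} with molecular diffusion and in \cite{LT} with rough noise. These results rest on \eqref{old} or on its general form, which asks that the covariance operator of $W^N$ tend to zero in norm. Since the trace of that operator is fixed by \eqref{COV}, the number of Brownian motions must then diverge.

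Condition \eqref{old} is what the energy bound alone can exploit. We show that the limit is actually governed by a much weaker condition.

\begin{res}
Let $b$ satisfy the assumptions of \cite{Gal} and let the noises $W^N$ satisfy \eqref{COV}. The solutions of \eqref{STLE} converge to $v$ for every $u_0$ \emph{if and only if} $W^N$ tends to zero in distributions, in the sense that
\begin{equation}\label{VAN}\tag{VAN}
\sum_\alpha|\langle\psi,\sigma^N_\alpha\rangle|^2\to0\quad\text{for every smooth vector field }\psi .
\end{equation}
For the noises of \cite{Gal} this means that $\theta^N_k\to0$ for each fixed $k$. If moreover $b$ is smooth, the worst case error in $H^{-s}$, $s>1+d/2$, is bounded above and below by constant multiples of
\[
\delta(\theta)=\max_k\frac{|\theta_k|}{|k|}.
\]
\end{res}

The rigorous statements, which specify the class of solutions, are Theorems \ref{main} and \ref{rate}. Some comments are in order.

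\begin{itemize}
\item[i)] The noise need not decorrelate in space. In dimension two, four smooth shear flows of frequency $N$ already produce the parabolic limit, although $\sup_k|\theta_k^N|=1/2$. With discontinuous shears, $d$ Brownian motions are enough in dimension $d$, and \eqref{COV} does not allow fewer.

\item[ii)] With a fixed molecular diffusivity, sufficiency of \eqref{VAN} would follow at once from the bound in $L^2(0,T;H^1)$. No such bound is available here, and the solution may oscillate in resonance with the noise. This does happen if the matrix in \eqref{COV} is constant but degenerate, see Remark \ref{examples}. The main work is to exclude it under \eqref{COV}.

\item[iii)] If $|\theta_k|$ is largest at $|k|=1$, then $\delta(\theta)$ is the quantity $\sup_k|\theta_k|$ of \cite{FGL3,GL}. If the noise is spread evenly on $N\le|k|\le2N$, then $\delta(\theta)$ is of order $N^{-1-d/2}$, while $\sup_k|\theta_k|$ is of order $N^{-d/2}$.

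\item[iv)] For the noises of \cite{Gal}, the criterion holds for every energy solution, so it contains \cite[Theorem 3.1]{Gal}. Sufficiency for general noises and the rate are proved for the unique energy solution adapted to the Brownian motions. We do not address whether other energy solutions exist, nor do we treat other domains or $d=1$.
\end{itemize}

The closest result we know that does not rely on \eqref{old} is the almost sure central limit theorem of Dolgopyat, Kaloshin and Koralov \cite{DKK} for periodic flows driven by finitely many Brownian motions. After rescaling, it concerns fields $\sigma_\alpha(Nx)$ with fixed smooth profiles, under hypoellipticity assumptions and without a macroscopic drift.

On the Fourier side, we use the equation for the energy spectrum from \cite[Lemma 4.2]{Gal}. Luo, Tang and Zhao \cite{LTZ} studied it through $\ell^p$ norms and one dimensional lattice paths, a method developed further in \cite{Row,LT}. Our Lemma \ref{schatten} is an operator version of their $\ell^p$ identity, in which the drift enters only through its divergence.

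\begin{plan}
Section \ref{sec2} fixes the setting and contains the basic a priori estimate. In Section \ref{sec3} we state the theorems and prove the criterion, up to a compactness property of almost invariant subspaces. That property is established in Section \ref{sec4}. Section \ref{sec5} is devoted to the rate.
\end{plan}

\section{Preliminaries}\label{sec2}

\subsection{Notations and assumptions on the drift}

We fix $d\ge2$ and $T,\nu>0$, and give $\T^d=\R^d/(2\pi\Z^d)$ total mass one. We write $\langle f,g\rangle=\int f\cdot\overline g$, $\|f\|$ for the $L^2$ norm, $e_k(x)=e^{\ii k\cdot x}$, $f_k=\langle f,e_k\rangle$ and $\|f\|_{H^s}^2=\sum_k(1+|k|^2)^s|f_k|^2$. The projection onto the modes $|k|\le n$ is $\Pi_n$. For $k\in\Z^d_0=\Z^d\setminus\{0\}$, $P_k$ is the orthogonal projection of $\R^d$ onto $k^\perp$. Matrices carry the Hilbert--Schmidt norm $|\cdot|$. Constants $c,C>0$ never depend on the noise or on the Galerkin cutoff.

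As in \cite{Gal}, we always assume:
\begin{itemize}
\item[(A1)] $b$ and $\dv b$ belong to $L^2(0,T;L^2)$;
\item[(A2)] $\dv b\in L^1(0,T;L^\infty)$;
\item[(A3)] for each $u_0\in L^2$, problem \eqref{PE} has at most one weak solution in $L^\infty(0,T;L^2)$.
\end{itemize}

\subsection{The class of noises}

An \emph{admissible noise} is a finite or countable sum $W=\sum_\alpha\sigma_\alpha W_\alpha$, where the $W_\alpha$ are independent real Brownian motions on a fixed filtered probability space, and the $\sigma_\alpha$ are bounded measurable real vector fields, divergence free in distributions, which satisfy \eqref{COV}. Put $L_\alpha=\sigma_\alpha\cdot\nabla$. For $f,g\in H^1$ and $(c_\alpha)\in\ell^2$ we have
\begin{equation}\label{basic}
\begin{gathered}
\langle L_\alpha f,g\rangle=-\langle f,L_\alpha g\rangle,\qquad
\sum_\alpha|L_\alpha f|^2=2\nu|\nabla f|^2,\\
\sum_\alpha\sigma_\alpha L_\alpha f=2\nu\nabla f,\qquad
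\Big|\sum_\alpha c_\alpha\sigma_\alpha\Big|^2\le2\nu\sum_\alpha|c_\alpha|^2 .
\end{gathered}
\end{equation}
Also $\sum_\alpha|\langle\psi,\sigma_\alpha\rangle|^2\le2\nu\|\psi\|^2$. Hence, if \eqref{VAN} holds, the convergence there is uniform for $\psi$ in compact subsets of $L^2$.

The noises of \cite{Gal}, with the renormalizing constant included, are the following. Let $(\theta_k)_{k\in\Z_0^d}$ be real and invariant under signed permutations of the coordinates, with $\sum_k\theta_k^2=1$. Let $\varepsilon=\nu d/(d-1)$ and let $a_k^{(1)},\dots,a_k^{(d-1)}$ be an orthonormal basis of $k^\perp$. The \emph{Fourier noise} with coefficients $\theta$ has the fields
\[
2\sqrt\varepsilon\,\theta_ka_k^{(j)}\cos(k\cdot x),\qquad2\sqrt\varepsilon\,\theta_ka_k^{(j)}\sin(k\cdot x),
\]
where one $k$ is taken from each pair $\pm k$. By symmetry $\varepsilon\sum_k\theta_k^2P_k=\nu I$, so this noise is admissible. Moreover
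\begin{equation}\label{fouriercov}
\sum_\alpha|\langle\psi,\sigma_\alpha\rangle|^2=2\varepsilon\sum_k\theta_k^2|P_k\psi_k|^2 .
\end{equation}
For Fourier noises, \eqref{VAN} is therefore equivalent to $\theta^N_k\to0$ for each $k$, that is to $\delta(\theta^N)\to0$.

\subsection{Energy solutions and Wiener solutions}

\begin{definition}
Let $u_0\in L^2$ be real and deterministic. An \emph{energy solution} of \eqref{STLE} is a real progressively measurable process $u$, with weakly continuous paths in $L^2$, such that for every smooth $\varphi$, almost surely and for all $t\le T$,
\begin{gather}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\langle u,\nu\Delta\varphi-\dv(b\varphi)\rangle\diff t'-M_t(\varphi),\label{weak}\\
\|u(t)\|^2\le\|u_0\|^2\exp\int_0^t\|\dv b\|_\infty\diff t',\label{energy}
\end{gather}
where $M_t(\varphi)=\sum_\alpha\int_0^t\langle u,L_\alpha\varphi\rangle\diff W_\alpha$. It is a \emph{Wiener solution} if it is adapted to the completed filtration generated by the $W_\alpha$.
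\end{definition}

The Galerkin approximations solve the finite dimensional linear equations
\[
\diff u^{(n)}=\big(\Pi_n(b\cdot\nabla u^{(n)})+\nu\Delta u^{(n)}\big)\diff t+\sum_\alpha\Pi_nL_\alpha u^{(n)}\diff W_\alpha,\qquad u^{(n)}(0)=\Pi_nu_0 .
\]
The next lemma combines the arguments of \cite[Theorem 4.1]{Gal} and of \cite{LR,Mau}.

\begin{lemma}\label{wiener}
For any admissible noise there is exactly one Wiener solution, and $u^{(n)}$ converges to it weakly in $L^2(\Omega\times[0,T];L^2)$. The mean of any energy solution is the solution $v$ of \eqref{PE}.
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{basic}, $\diff\|u^{(n)}\|^2\le\|\dv b\|_\infty\|u^{(n)}\|^2\diff t$. So $u^{(n)}$ satisfies \eqref{energy}, and it satisfies \eqref{weak} for $\varphi=e_k$, $|k|\le n$. Both properties pass to weak limit points, for a.e.\ $(\omega,t)$, and so does progressive measurability. The right hand side of \eqref{weak} provides continuous versions of the Fourier coefficients of a limit point. By Fatou's lemma \eqref{energy} then holds for all $t$, and we obtain a Wiener solution.

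Let $w$ be the difference of two Wiener solutions. Suppose that $w$ has no component in the Wiener chaos of order $j-1$, a void assumption for $j=0$. If $\xi$ belongs to the chaos of order $j$, it is orthogonal to the martingale terms in the equation for $w$. Thus $\E[\xi w]$ solves \eqref{PE} with zero datum, and vanishes by (A3). By induction $w=0$. The last claim follows by taking expectations in \eqref{weak}.
\end{proof}

For a Fourier noise, define $q_{kk}=0$ and $q_{kl}=\frac d{d-1}\theta_{l-k}^2|P_{l-k}k|^2$ for $k\neq l$. Then
\begin{equation}\label{q}
q_{kl}=q_{lk},\qquad q_{k0}=0,\qquad\sum_lq_{kl}=|k|^2,\qquad q_{k+m,k+2m}=q_{k,k+m}.
\end{equation}
We regard the $q_{kl}$ as conductances on $\Z^d_0$, and set
\[
\cE(f)=\frac12\sum_{k,l}q_{kl}(f_k-f_l)^2,\qquad A_k=\int_0^T\E|u_k(t)|^2\diff t\quad(k\in\Z^d_0).
\]
By \eqref{fouriercov},
\begin{equation}\label{qv}
\sum_\alpha|\langle u,L_\alpha e_k\rangle|^2=2\nu\sum_lq_{kl}|u_l|^2,\qquad\text{so}\qquad\E|M_T(e_k)|^2=2\nu\sum_lq_{kl}A_l .
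\end{equation}
It\^o's formula for $|u_k|^2$ now gives, for any energy solution,
\begin{equation}\label{balance}
2\nu\sum_lq_{kl}(A_k-A_l)\le|u_k(0)|^2+2\re\int_0^T\E\big[(b\cdot\nabla u)_k\,\overline{u_k}\,\big]\diff t,
\end{equation}
where $(b\cdot\nabla u)_k=-\langle u,\dv(be_k)\rangle$. The same inequality holds for $u^{(n)}$ when $|k|\le n$.

\subsection{An estimate for the covariance operator}

Let $Y=\Pi_nY\Pi_n$ be a self-adjoint operator on complex $L^2$. Take an orthonormal basis $(f_i)$ of $L^2$ made of trigonometric polynomials, with $Yf_i=y_if_i$. The commutators $[L_\alpha,Y]$ have finite rank, and we define
\begin{equation}\label{D}
\cD(Y)=\sum_\alpha\|[L_\alpha,Y]\|_{HS}^2=\sum_{i,j}\omega_{ij}(y_i-y_j)^2,\qquad\omega_{ij}=\sum_\alpha|\langle L_\alpha f_i,f_j\rangle|^2 .
\end{equation}
By \eqref{basic}, $\omega_{ij}=\omega_{ji}$ and $\sum_j\omega_{ij}=2\nu\|\nabla f_i\|^2$.

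\begin{lemma}\label{schatten}
Let $\|u_0\|\le1$ and define $\rho(t)f=\E[\langle f,u^{(n)}(t)\rangle u^{(n)}(t)]$. For every $p>1$ and every admissible noise,
\[
\sup_{t\le T}\tr\rho(t)\le C,\qquad\int_0^T\cD\big(\rho(t)^{p/2}\big)\diff t\le C_p .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{energy}. For $f=\Pi_nf$, It\^o's formula gives
\[
\langle\dot\rho f,f\rangle=2\re\langle(b\cdot\nabla+\nu\Delta)\rho f,f\rangle+\sum_\alpha\langle\rho L_\alpha f,L_\alpha f\rangle .
\]
Use the notation above with $Y=\rho(t)$. Whenever $y_i>0$, we get
\[
\langle\dot\rho f_i,f_i\rangle\le\|\dv b\|_\infty\,y_i+\sum_j\omega_{ij}(y_j-y_i).
\]
We multiply by $py_i^{p-1}$, sum over $i$ and symmetrize. Using the elementary inequality $(y-y')(y^{p-1}-y'^{\,p-1})\ge4(p-1)p^{-2}(y^{p/2}-y'^{\,p/2})^2$, we find for a.e.\ $t$
\[
\frac{\diff}{\diff t}\tr\rho^p=p\tr(\rho^{p-1}\dot\rho)\le p\|\dv b\|_\infty\tr\rho^p-\frac{2(p-1)}p\,\cD(\rho^{p/2}).
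\]
It remains to integrate, using $\tr\rho^p\le(\tr\rho)^p$ and (A2).
\end{proof}

\section{Rigorous statements and proof of the criterion}\label{sec3}

\begin{theorem}\label{main}
Assume (A1)--(A3) and let $W^N$ be admissible noises. For each $N$ and $u_0$, let $u^N$ be an energy solution of \eqref{STLE} with noise $W^N$. Suppose either that the $W^N$ are Fourier noises, or that the $u^N$ are the Wiener solutions. Then the following are equivalent.
\begin{itemize}
\item[a)] Condition \eqref{VAN} holds.
\item[b)] For every $u_0\in L^2$ and $s>0$, $\ \E\sup_{t\le T}\|u^N(t)-v(t)\|_{H^{-s}}^2\to0$.
\item[c)] For every $u_0\in L^2$ and $\psi\in L^1(0,T;L^2)$, $\ \int_0^T\langle u^N-v,\psi\rangle\diff t\to0$ in probability.
\end{itemize}
\end{theorem}

The weak-$\star$ convergence in probability used in \cite{Gal} is implied by b) and implies c).

\begin{theorem}\label{rate}
Let $b$ and all its space derivatives be bounded on $[0,T]\times\T^d$. Let $u$ be the Wiener solution for the Fourier noise with coefficients $\theta$, and set
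\[
\mathrm{Err}_s(\theta)=\sup_{\|u_0\|\le1}\Big(\E\sup_{t\le T}\|u(t)-v(t)\|^2_{H^{-s}}\Big)^{1/2}.
\]
The following hold with constants depending only on $d,\nu,T,b,s$.
\begin{itemize}
\item[i)] If $s>1+d/2$, then $c\,\delta(\theta)\le\mathrm{Err}_s(\theta)\le C\,\delta(\theta)$ for every $\theta$.
\item[ii)] If $0<s<1+d/2$, then $\mathrm{Err}_s(\theta)\le C\,\delta(\theta)^{2s/(d+2)}$ for every $\theta$. The matching lower bound holds when $\theta$ is constant on $\{N\le|k|\le2N\}$, $N\in\mathbb N$, and zero elsewhere.
\end{itemize}
\end{theorem}

Such drifts satisfy (A3) by \cite[Lemma 3.3]{Gal}. If $b=0$, weak solutions with Fourier noise are pathwise unique by \cite[Theorem 4.4]{Gal}, so Theorem \ref{rate} then covers all of them.

Each of the two cases of Theorem \ref{main} needs some compactness beyond the energy bound. For Fourier noises it is a decay of the spectrum which is uniform in $\theta$.

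\begin{lemma}\label{decay}
For any Fourier noise and any energy solution with $\|u_0\|\le1$, we have $A_k\le C|k|^{-1/3}$ for all $k\ne0$.
\end{lemma}

\begin{proof}
By (A1) and \eqref{energy}, $\sum_kA_k\le C$ and the right hand side of \eqref{balance} is at most $C|k|$. Fix $\lambda>0$ and let $f=(A-\lambda)_+$. Its support has $n\le C/\lambda$ points. Suppose that $n\ge1$, and let $h$ maximize $|k|f_k$. Multiplying \eqref{balance} by $f_k$ and summing, we get
\[
\cE(f)\le\frac12\sum_{k,l}q_{kl}(f_k-f_l)(A_k-A_l)\le C\sum_k|k|f_k\le Cn|h|f_h .
\]
For every $m\neq0$, $f$ vanishes at one of the points $h+m,\dots,h+nm$. Hence
\[
\sum_{j=0}^{n-1}(f_{h+jm}-f_{h+(j+1)m})^2\ge f_h^2/n .
\]
By \eqref{q}, all these edges have conductance $q_{h,h+m}$. Summing over $m$ gives $2\cE(f)\ge|h|^2f_h^2/n$. Thus $|h|f_h\le Cn^2$, and $A_k\le\lambda+C\lambda^{-2}|k|^{-1}$ for all $k$. We conclude by choosing $\lambda=|k|^{-1/3}$.
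\end{proof}

For general noises, let $V$ be a finite dimensional complex subspace of $C^\infty(\T^d)$ with orthonormal basis $(f_i)$. We measure its failure to be invariant under the $L_\alpha$ by
\[
\mu(V)^2=\sum_{\alpha,i}\dist_{L^2}(L_\alpha f_i,V)^2,
\]
which does not depend on the basis. The following is proved in Section \ref{sec4}.

\begin{proposition}\label{compact}
Let $W^N$ be admissible noises satisfying \eqref{VAN}. Let $V^N$ be subspaces as above, such that $\dim V^N$ and $\mu(V^N)$, computed with the noise $W^N$, are bounded. Then the unit vectors of the spaces $V^N$ are bounded in $H^1$, uniformly in $N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{energy} and density, b) implies c).

\emph{Step 1: c) implies a).} Fix a real smooth $\varphi$. Subtracting the equations for $u^N$ and $v$, we find
\[
\int_0^TM^N_t(\varphi)\diff t=\int_0^T\big\langle u^N-v,\,(T-t)(\nu\Delta\varphi-\dv(b\varphi))-\varphi\big\rangle\diff t .
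\]
This quantity is uniformly bounded and tends to zero in probability, hence in $L^2(\Omega)$. Consider the seminorms $[f]_N=(\sum_\alpha|\langle f,L^N_\alpha\varphi\rangle|^2)^{1/2}\le C\|f\|$. By the It\^o isometry and Jensen's inequality,
\[
\int_0^T(T-t)^2[v(t)]_N^2\diff t\le\int_0^T(T-t)^2\,\E\,[u^N(t)]_N^2\diff t=\E\Big|\int_0^TM^N_t(\varphi)\diff t\Big|^2\to0 .
\]
Therefore $\limsup_N[u_0]_N\le C\sup_{t\le h}\|v(t)-u_0\|$ for every $h>0$. The right hand side vanishes as $h\to0$, because $v$ is weakly continuous and satisfies \eqref{energy}. So \eqref{VAN} holds for every $\psi$ of the form $u_0\nabla\varphi$. Any smooth vector field is a finite sum of such fields:
\[
\psi=\sum_j\psi^j\,(\cos x_j\,\nabla\sin x_j-\sin x_j\,\nabla\cos x_j).
\]

\emph{Step 2: under a), $\E|M_T^N(e_k)|^2\to0$ for every $k$.} We may assume $\|u_0\|\le1$. For Fourier noises, \eqref{qv} and Lemma \ref{decay} give
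\[
\E|M^N_T(e_k)|^2\le C|k|^2\sum_{m\ne-k}(\theta^N_m)^2|k+m|^{-1/3}.
\]
This tends to zero, since $\sum_m(\theta_m^N)^2=1$ and $\theta^N_m\to0$ for each $m$.

For Wiener solutions, Lemma \ref{wiener} and weak lower semicontinuity allow us to choose a cutoff $n=n(N)$ such that $Y^N=\int_0^T\rho(t)\diff t$ satisfies
\[
\E|M_T^N(e_k)|^2\le\sum_\alpha\langle Y^NL^N_\alpha e_k,L^N_\alpha e_k\rangle+\frac1N .
\]
By Lemma \ref{schatten} with $p=2$ and convexity, $\tr Y^N+\cD(Y^N)\le C$.

Fix $\eta>0$. At most $C/\eta$ eigenvalues of $Y^N$ exceed $\eta$. So $(\eta,2\eta)$ contains an interval free of eigenvalues, whose length $c_\eta>0$ does not depend on $N$. Let $V^N$ be spanned by the orthonormal eigenvectors $f^N_i$ whose eigenvalues lie above that interval. Then $\dim V^N\le C/\eta$, and $\mu(V^N)^2\le c_\eta^{-2}\cD(Y^N)$ by \eqref{D}. By Proposition \ref{compact}, the $f_i^N$ stay in a compact subset of $L^2$. Finally,
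\[
\sum_\alpha\langle Y^NL^N_\alpha e_k,L^N_\alpha e_k\rangle\le4\eta\nu|k|^2+C\sum_i\sum_\alpha|\langle f^N_i\nabla e_{-k},\sigma^N_\alpha\rangle|^2 .
\]
The last sum tends to zero by \eqref{VAN}, and $\eta$ is arbitrary.

\emph{Step 3: a) implies b).} From here we follow \cite{Gal}. By Step 2 and Doob's inequality, any subsequence has a further subsequence along which, almost surely, $\sup_t|M_t^N(e_k)|\to0$ for all $k$. Fix such an $\omega$. By \eqref{weak}, (A1) and \eqref{energy}, each sequence $(u^N_k)_N$ is the sum of a bounded equicontinuous sequence and a uniformly vanishing one. Together with \eqref{energy}, this makes $(u^N)$ relatively compact in $C([0,T];H^{-s})$. Every limit point is a weak solution of \eqref{PE} in $L^\infty(0,T;L^2)$, so it equals $v$. Dominated convergence gives b).
\end{proof}

\begin{remark}\label{examples}
We illustrate the theorems by three examples, writing $\mathbf e_1,\dots,\mathbf e_d$ for the canonical basis of $\R^d$.
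\begin{itemize}
\item[i)] Let $\theta^N=(2d)^{-1/2}$ at the points $\pm N\mathbf e_j$, and $\theta^N=0$ elsewhere. This noise uses $2d(d-1)$ Brownian motions and violates \eqref{old}. Nevertheless all energy solutions converge, and the error in Theorem \ref{rate} i) is of exact order $1/N$.
\item[ii)] The $d$ fields $\sigma^N_j=\sqrt{2\nu}\,\mathrm{sgn}(\sin Nx_{j+1})\,\mathbf e_j$, with indices modulo $d$, satisfy \eqref{COV} and \eqref{VAN}.
\item[iii)] In $d=2$, the fields $\cos(Nx_1)\mathbf e_2$ and $\sin(Nx_1)\mathbf e_2$ satisfy \eqref{VAN}, and \eqref{COV} with $\mathbf e_2\otimes\mathbf e_2$ in place of $2\nu I$. For $b=0$ and $u_0=\cos x_2$, the solution is $\cos(x_2+W_1\cos Nx_1+W_2\sin Nx_1)$. Its weak limit is $J_0\big((W_1^2+W_2^2)^{1/2}\big)\cos x_2$, with $J_0$ the Bessel function, and is random.
\end{itemize}
\end{remark}

\section{Almost invariant subspaces}\label{sec4}

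To prove Proposition \ref{compact}, we show that an almost invariant subspace splits into almost invariant lines, which can then be treated by hand. The splitting comes from a blow-up argument. The limit object is described by the following rigidity lemma, which is where the Euclidean form of \eqref{COV} is used.

\subsection{A rigidity lemma}

Let $\mathcal P$ be the algebra of complex polynomials in $(z,\overline z)$, $z\in\C^r$. For a Hermitian $r\times r$ matrix $H$, set
\[
X_H\Phi(z)=\frac{\diff}{\diff s}\Phi(e^{\ii sH}z)\Big|_{s=0},\qquad\text{so that}\qquad[X_H,X_{H'}]=X_{\ii[H',H]}.
\]
We identify real diagonal matrices with vectors of $\R^r$. Let $\mathfrak k\subset\R^r$ be a subspace with a rational basis, possibly $\{0\}$. Then $K=\{e^{\ii t}:t\in\mathfrak k\}$ is a compact torus. Let $\Av\Phi(z)=\int_K\Phi(gz)\diff g$ be the Haar average, and let $\cA=\Av\mathcal P$ be the algebra of invariant polynomials.

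\begin{lemma}\label{rigid}
Let $B_1,\dots,B_m$ be Hermitian matrices and $\cG=\Av\sum_aX_{B_a}^2$. Suppose that there is a unital algebra homomorphism $\iota:\cA\to L^\infty(\R^d)$ with $\iota(|z|^2)=1$ and
\[
\Delta(\iota\Phi)=\iota(\cG\Phi)\quad\text{in distributions, for all }\Phi\in\cA .
\]
Then the $B_a$ and the elements of $\mathfrak k$ have a common eigenvector in $\C^r$.
\end{lemma}

\begin{proof}
We use the Paley--Wiener--Schwartz theorem in the following form. A bounded function $f$ on $\R^d$ whose Fourier transform has compact support extends to an entire function on $\C^d$. The radius $\tau(f)$ of the smallest ball centred at $0$ containing that support is the infimum of the $\tau\geq0$ for which $f(x)e^{-\tau|\im x|}$ is bounded on $\C^d$.

\emph{Step 1: a character at complex infinity.} Let $\cA_j$ be the homogeneous part of $\cA$ of total degree $j$. The operator $\cG$ preserves $\cA_j$. It is symmetric and nonpositive there for the $L^2$ product of the unit sphere, because $X_{B_a}$ is skew and $\Av$ is an orthogonal projection. So $\cA_j$ has a basis of eigenvectors, $\cG\Phi=-\kappa^2\Phi$ with $\kappa\ge0$. For such a $\Phi$, the Fourier transform of $\iota\Phi$ is supported on the sphere of radius $\kappa$. Thus every $\iota\Phi$ is entire, and $\iota$ remains multiplicative on $\C^d$.

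By Gordan's lemma, $\cA$ is generated by finitely many monomials $\phi_i$, of degrees $j_i\ge1$. Put
\[
\tau=\max_i\tau(\iota\phi_i)/j_i,\qquad\mathcal N(x)=\max_i|\iota\phi_i(x)|^{1/j_i}\quad(x\in\C^d).
\]
For $\Phi\in\cA_j$ we have $|\iota\Phi|\le C_\Phi\mathcal N^j$, and therefore $\tau(\iota\Phi)\le j\tau$. Taking $\Phi=|z|^2$ shows that $\mathcal N>0$. If $\tau>0$, choose points $x_n\in\C^d$ with
\[
\mathcal N(x_n)\ge n\,e^{(\tau-1/n)|\im x_n|};
\]
if $\tau=0$, take $x_n=0$. Along a subsequence, the limits
\[
\chi(\Phi)=\lim_n\mathcal N(x_n)^{-j}\,\iota\Phi(x_n),\qquad\Phi\in\cA_j,
\]
exist and define a unital homomorphism $\chi:\cA\to\C$ with $\max_i|\chi(\phi_i)|=1$.

Let $\Phi\in\cA_j$ be an eigenvector as above. If $\kappa>j\tau$, then $\iota\Phi=0$. If $\kappa<j\tau$, then $\chi(\Phi)=0$ by the choice of $x_n$. Consequently
\begin{equation}\label{chi}
\chi(\cG\Phi)=-j^2\tau^2\chi(\Phi)\qquad\text{for all }\Phi\in\cA_j .
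\end{equation}

\emph{Step 2: the character is an evaluation.} Treating $\overline z$ as an independent variable, we view $\mathcal P$ as the algebra of holomorphic polynomials on $\C^{2r}$. A Hermitian matrix $H$ acts there as the Hermitian matrix $\hat H=H\oplus(-\overline H)$.

The ideal of $\mathcal P$ generated by $\ker\chi$ is proper. Indeed, applying $\chi\circ\Av$ to an identity $1=\sum\Psi_i\Phi_i$ with $\Phi_i\in\ker\chi$ would give $1=0$. By the Nullstellensatz, the closed set
\[
\{\zeta\in\C^{2r}:\Phi(\zeta)=\chi(\Phi)\text{ for all }\Phi\in\cA\}
\]
is nonempty. It does not contain $0$. It is invariant under $e^{\hat t}$ for $t\in\mathfrak k$, since the monomials in $\cA$ are. As in Kempf and Ness \cite{KN}, take a point $\zeta$ of minimal norm in it. Then $\hat t\zeta\perp\zeta$ for all $t\in\mathfrak k$.

Decompose $\zeta$ along the joint eigenspaces of the matrices $\hat t$, normalize its nonzero components, and complete them to an orthonormal basis of joint eigenvectors. From now on we use coordinates $y_i$ in this basis. Let $I=\{i:\zeta_i\ne0\}$, and let $w_i(t)$ be the eigenvalue of $\hat t$ on the $i$-th basis vector. The linear forms $w_i$, $i\in I$, are distinct, and
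\begin{equation}\label{moment}
\sum_{i\in I}|\zeta_i|^2w_i=0 .
\end{equation}

\emph{Step 3: a sum of squares.} Let $(c_i)_{i\in I}$ be positive integers with $\sum c_iw_i=0$. Then $\Phi(y)=\prod y_i^{c_i}$ belongs to $\cA_j$, $j=\sum c_i$, and $\Phi(\zeta)\ne0$. For $\eta=g\zeta$, $g\in K$, and small $s$, put $h_{a,g}(s)=\log\big(\Phi(e^{\ii s\hat B_a}\eta)/\Phi(\zeta)\big)$. Applying \eqref{chi} to $\Phi^n$, we get
\[
\sum_a\int_K\big(n^2h_{a,g}'(0)^2+n\,h_{a,g}''(0)\big)\diff g=-n^2j^2\tau^2,\qquad n=1,2.
\]
The coefficient of $n$ must vanish. Explicitly,
\begin{equation}\label{log}
\sum_a\int_K\sum_{i\in I}c_i\bigg[\frac{(\hat B_a^2\eta)_i}{\eta_i}-\Big(\frac{(\hat B_a\eta)_i}{\eta_i}\Big)^2\bigg]\diff g=0 .
\end{equation}
The system $\sum c_iw_i=0$ has rational coefficients. By linearity and density, \eqref{log} thus holds for all its positive real solutions. By \eqref{moment} we may take $c_i=|\zeta_i|^2=|\eta_i|^2$. Since $\hat B_a$ is Hermitian, $\sum_{i\in I}\overline{\eta_i}(\hat B_a^2\eta)_i=|\hat B_a\eta|^2$, and the real part of \eqref{log} becomes
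\[
\sum_a\int_K\bigg[\sum_{i\notin I}|(\hat B_a\eta)_i|^2+2\sum_{i\in I}|\eta_i|^2\Big(\im\frac{(\hat B_a\eta)_i}{\eta_i}\Big)^2\bigg]\diff g=0 .
\]
So each term vanishes for every $\eta=e^{\ii\hat t}\zeta$, $t\in\mathfrak k$.

For $i\notin I$, this says that $\sum_{l\in I}(\hat B_a)_{il}\zeta_le^{\ii w_l(t)}\equiv0$. Hence $(\hat B_a)_{il}=0$ for $i\notin I$ and $l\in I$. Next choose $i\in I$ such that $w_i$ is an extreme point of the convex hull of $\{w_l:l\in I\}$. The trigonometric polynomial
\[
\sum_{l\in I}(\hat B_a)_{il}\frac{\zeta_l}{\zeta_i}\,e^{\ii(w_l-w_i)(t)}
\]
is real, so its set of frequencies is symmetric. By extremality it is constant, and $(\hat B_a)_{il}=0$ for $l\in I\setminus\{i\}$. The $i$-th basis vector is therefore a common eigenvector of all $\hat B_a$ and $\hat t$. Write it as $(z',z'')\in\C^r\times\C^r$. Any nonzero vector among $z'$ and $\overline{z''}$ has the required property.
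\end{proof}

\subsection{Approximate joint diagonalization}

Let $f_1,\dots,f_r$ be an orthonormal basis of $V$, and let $F=(f_1,\dots,f_r):\T^d\to\C^r$. Then
\begin{equation}\label{LF}
L_\alpha F=\ii H_\alpha F+R_\alpha,\qquad\sum_\alpha\|R_\alpha\|^2=\mu(V)^2,
\end{equation}
where the matrices $(H_\alpha)_{jl}=-\ii\langle L_\alpha f_j,f_l\rangle$ are Hermitian and $\sum_\alpha|H_\alpha|^2<\infty$. Replacing $F$ by $UF$, with $U$ unitary, replaces $H_\alpha$ by $UH_\alpha U^*$. Split $H_\alpha=D_\alpha+E_\alpha$ into its diagonal and off-diagonal parts. As in Jacobi's diagonalization method, we minimize the latter: let $\lambda(V)^2$ be the minimum of $\sum_\alpha|E_\alpha|^2$ over all orthonormal bases of $V$.

\begin{lemma}\label{diag}
There is $C=C(r,d,\nu)$ such that $\lambda(V)\le C(1+\mu(V))$ for every admissible noise and every $V$ of dimension $r$.
\end{lemma}

\begin{proof}
For $r=1$ we have $\lambda(V)=0$. Suppose that the claim holds for $r-1$ and fails for $r$. Then there is a sequence of noises and subspaces with $\lambda=\lambda(V)\to\infty$ and $\mu=\mu(V)=o(\lambda)$. We mostly omit its index $N$, and pass to subsequences freely.

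We work in a minimizing basis. The quantity $\sum_\alpha|\mathrm{diag}(e^{sS}H_\alpha e^{-sS})|^2$ is then maximal at $s=0$, for every skew-Hermitian $S$. Its derivative there is $2\tr(S\sum_\alpha[E_\alpha,D_\alpha])$, and the commutators are skew-Hermitian. Hence
\begin{equation}\label{stat}
\sum_\alpha[E_\alpha,D_\alpha]=0 .
\end{equation}

\emph{Step 1: blow-up.} Write $|R|^2=\sum_\alpha|R_\alpha|^2$. Averaging both sides over $x_0\in\T^d$, we find a point $x_0$ at which
\[
\int_{\R^d}e^{-|y|}\,\lambda^{-2}|R(x_0+y/\lambda)|^2\diff y\le C\,\frac{\mu^2}{\lambda^2}\int_{|y|<1}|F(x_0+y/\lambda)|^2\diff y
\]
and the last integral is positive. We compose $\sigma_\alpha$, $F$ and $R_\alpha$ with $y\mapsto x_0+y/\lambda$, and divide $H_\alpha$ and $R_\alpha$ by $\lambda$. We also multiply $F$ and $R_\alpha$ by a common constant, so that $|F|^2$ has mean one on the unit ball. Until Step 4, all symbols refer to these rescaled objects on $\R^d$. Then \eqref{COV}, \eqref{stat} and the first identity in \eqref{LF} persist, and
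\[
\sum_\alpha|E_\alpha|^2=1,\qquad|R|\to0\ \text{ in }L^2_{loc}.
\]
Since $H_\alpha$ is Hermitian, $\big|L_\alpha|F|\big|\le|R_\alpha|$. So $\nabla|F|\to0$ in $L^2_{loc}$, and $|F|\to1$ in $L^2_{loc}$ by Poincar\'e's inequality. The Lipschitz map $G=F/\max(1,|F|)$ satisfies $|G|\le1$, $|G|\to1$ in $L^2_{loc}$, and $|L_\alpha G-\ii H_\alpha G|\le2|R_\alpha|$. By the chain rule, for $\Phi\in\mathcal P$,
\begin{equation}\label{chain}
\big|L_\alpha[\Phi(G)]-(X_{H_\alpha}\Phi)(G)\big|\le2|R_\alpha|\sup_{|z|\le1}|\nabla\Phi(z)| .
\end{equation}

\emph{Step 2: fast and slow monomials.} The matrices $D_\alpha$ need not be bounded. Consider the seminorms $|\gamma|_N=(\sum_\alpha(D_\alpha\cdot\gamma)^2)^{1/2}$ on $\R^r$. We may assume that for each $\gamma\in\Z^r$ the sequence $|\gamma|_N$ is either bounded or tends to infinity. Let $\Gamma$ be the set of $\gamma\in\Z^r$ of the first kind, and let $\mathfrak k=\Gamma^\perp$. Since $|\gamma|_N$ is bounded for every $\gamma$ in the real span of $\Gamma$, we have $\Gamma=\Z^r\cap\mathfrak k^\perp$. Thus the algebra $\cA$ associated with $\mathfrak k$ is spanned by the monomials $z^\beta\overline z^{\beta'}$ with $\beta-\beta'\in\Gamma$.

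Write $D_\alpha=D'_\alpha+D''_\alpha$ with $D_\alpha'\in\mathfrak k^\perp$ and $D''_\alpha\in\mathfrak k$, and set $H'_\alpha=D'_\alpha+E_\alpha$. Then
\[
\sum_\alpha|H_\alpha'|^2\le C,\qquad X_{H_\alpha}\Phi=X_{H'_\alpha}\Phi\quad\text{for }\Phi\in\cA .
\]
If $\Phi\in\cA$, then \eqref{chain} and \eqref{basic} show that $\Phi(G)$ is bounded in $H^1_{loc}$. So we may assume that $\Phi(G)\to\iota\Phi$ in $L^2_{loc}$ for every $\Phi\in\cA$. The map $\iota:\cA\to L^\infty(\R^d)$ is a unital homomorphism, and $\iota(|z|^2)=1$.

If instead $\Phi=z^\beta\overline z^{\beta'}$ with $\gamma=\beta-\beta'\notin\Gamma$, we use $X_{H_\alpha}\Phi=\ii(D_\alpha\cdot\gamma)\Phi+X_{E_\alpha}\Phi$. Testing \eqref{chain} with $\psi\in C_c^\infty(\R^d)$ and taking the $\ell^2$ norm in $\alpha$, we obtain
\[
|\gamma|_N\Big|\int\psi\,\Phi(G)\Big|\le C\int\big(|\nabla\psi|+|\psi|(1+|R|)\big).
\]
Hence $\Phi(G)\to0$ in distributions. Consequently, for polynomials $\Phi_N$ with bounded degrees and coefficients,
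\begin{equation}\label{fast}
(\Phi_N-\Av\Phi_N)(G)\to0\quad\text{in distributions}.
\end{equation}

\emph{Step 3: the limit equation.} The tensors $\sum_\alpha H'_\alpha\otimes H'_\alpha$, over the real vector space of Hermitian matrices, are bounded and nonnegative. We may assume that they converge to a finite sum $2\nu\sum_aB_a\otimes B_a$. Let $\Phi\in\cA$ and $\psi\in C^\infty_c(\R^d)$. We apply \eqref{chain} first to $\Phi$, and then to the polynomials $X_{H'_\alpha}\Phi$, whose coefficients are $O(|H'_\alpha|)$. By Cauchy--Schwarz in $\alpha$, the errors are at most $C\int(|\psi|+|\nabla\psi|)|R|\to0$. This gives
\begin{equation}\label{limiteq}
\begin{split}
2\nu\int\nabla[\Phi(G)]\cdot\nabla\psi&=\sum_\alpha\int(X_{H'_\alpha}\Phi)(G)\,L_\alpha\psi+o(1)\\
&=-\int\psi\,\Phi_N(G)+o(1),
\end{split}
\end{equation}
where
\[
\Phi_N=\sum_\alpha X_{H'_\alpha}^2\Phi+\sum_\alpha X_{D''_\alpha}X_{H'_\alpha}\Phi .
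\]
The second sum is annihilated by $\Av$, because $D''_\alpha\in\mathfrak k$. Since $X_{D''_\alpha}\Phi=0$, it equals $X_H\Phi$, where by \eqref{stat}
\[
H=\ii\sum_\alpha[H'_\alpha,D''_\alpha]=\ii\sum_\alpha[E_\alpha,D''_\alpha]=-\ii\sum_\alpha[E_\alpha,D'_\alpha].
\]
This matrix is bounded. So $\Phi_N$ has bounded coefficients, and $\Av\Phi_N\to2\nu\cG\Phi$. Now \eqref{fast} and \eqref{limiteq} yield $\Delta(\iota\Phi)=\iota(\cG\Phi)$.

Lemma \ref{rigid} provides a common unit eigenvector $\xi$ of $\mathfrak k$ and of the $B_a$. Then
\[
\sum_\alpha\dist(H_\alpha\xi,\C\xi)^2=\sum_\alpha\dist(H'_\alpha\xi,\C\xi)^2\to2\nu\sum_a\dist(B_a\xi,\C\xi)^2=0 .
\]

\emph{Step 4: conclusion.} For the original matrices, $\epsilon^2:=\sum_\alpha\dist(H_\alpha\xi,\C\xi)^2=o(\lambda^2)$. Change the basis of $V$ by a unitary matrix which maps $\xi$ to the first coordinate vector. The off-diagonal entries in the first columns of the new matrices have total squared norm $\epsilon^2$. The span $V'$ of the last $r-1$ basis functions therefore satisfies $\mu(V')^2\le\mu^2+\epsilon^2$. By the induction hypothesis,
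\[
\lambda^2\le2\epsilon^2+\lambda(V')^2\le C(1+\mu^2+\epsilon^2)=o(\lambda^2),
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{compact}}

Each element $f$ of a minimizing basis of $V^N$ satisfies $\mu(\C f)^2\le\mu(V^N)^2+\lambda(V^N)^2$. By Lemma \ref{diag}, it is thus enough to bound $\|\nabla f\|$ for smooth unit vectors $f=f^N$ such that
\[
L_\alpha f=\ii c_\alpha f+r_\alpha,\qquad c_\alpha\in\R,\quad r_\alpha\perp f,\quad\sum_\alpha\|r_\alpha\|^2\le C .
\]
With $\Lambda^2=\sum_\alpha c_\alpha^2$ we have $2\nu\|\nabla f\|^2\le\Lambda^2+C$. Suppose that $\Lambda\to\infty$ along a subsequence. We reach a contradiction by a div-curl argument.

The real field $a=\Lambda^{-1}\sum_\alpha c_\alpha\sigma_\alpha$ is divergence free and bounded by $\sqrt{2\nu}$. By \eqref{VAN} it tends to zero weakly in $L^2$. In particular its mean $a^\circ$ tends to zero. By \eqref{basic},
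\begin{equation}\label{wkb}
\langle a\cdot\nabla f,f\rangle=\ii\Lambda,\qquad2\nu\nabla f=\ii\Lambda af+\sum_\alpha\sigma_\alpha r_\alpha,
\end{equation}
and the last sum is bounded in $L^2$. The antisymmetric matrix $\Psi_{jl}=\Delta^{-1}(\partial_ja_l-\partial_la_j)$ satisfies $a_l=a_l^\circ+\sum_j\partial_j\Psi_{jl}$. It tends to zero weakly and, by the Calder\'on--Zygmund inequality, it is bounded in $W^{1,2d}$. Hence $\|\Psi\|_\infty\to0$. Integrating by parts,
\[
\ii\Lambda=\langle a^\circ\cdot\nabla f,f\rangle-\sum_{j,l}\int\Psi_{jl}\,\partial_lf\,\partial_j\overline f .
\]
Insert \eqref{wkb} in the last integral. The term of order $\Lambda^2$ contains the factor $\sum_{j,l}\Psi_{jl}a_ja_l=0$. Therefore
\[
\Lambda\le C(|a^\circ|+\|\Psi\|_\infty)(1+\Lambda)=o(\Lambda),
\]
which is impossible.\qed

\section{The optimal rate}\label{sec5}

In this section the noise is a Fourier noise, and $\delta=\delta(\theta)\in(0,1]$. Since $|l-k|\,|P_{l-k}k|$ is the area of the parallelogram spanned by $k$ and $l$, we have
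\begin{equation}\label{qdelta}
q_{kl}\le2\delta^2|k|^2|l|^2\sin^2\angle(k,l).
\end{equation}
For $S\subset\Z^d_0$ and integers $j\ge0$, put $\mm(S)=\sum_{k\in S}|k|^2$ and $\mm_j=2^j/(16\delta^2)$. We first prove an isoperimetric inequality which is uniform in $\theta$. We then exploit it through the classical arguments of Cheeger and Stampacchia.

\subsection{Two inequalities on the lattice}

\begin{lemma}\label{FK}
If the real sequence $f$ is supported in a set $S_*\subset\Z^d_0$ with $\mm(S_*)\le\mm_j$, then $\sum_k|k|^2f_k^2\le C\,2^{2j/3}\cE(f)$.
\end{lemma}

\begin{proof}
Let $S\subset S_*$ be nonempty, $Q=\sum_{k\in S,\,l\notin S}q_{kl}$ and $\eta=2^{-j/3}$. Tile $[0,\mm(S)]$ by intervals of lengths $|k|^2$, $k\in S$, arranged in lexicographic order of $k$. Let $\phi(k)$ be the midpoint of the interval of $k$, and define for $k,l\in S$
\[
\ell(k,l)=\frac{|\phi(k)-\phi(l)|}{\mm(S)}+\angle(k,l).
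\]
For fixed $m\ne0$, split $S$ into maximal progressions $k,k+m,\dots,k+nm$. By \eqref{q}, the edges of such a progression have the same conductance as the edge $(k+nm,k+(n+1)m)$, which leaves $S$. If that conductance is nonzero, the line of the progression misses the origin, so the angles along it add up to at most $\pi$. Also $\phi$ is monotone along it. The sum of $\ell$ over its edges is thus at most $5$. Summing over progressions and over $m$, we get
\[
\sum_{k,l\in S}q_{kl}\,\ell(k,l)\le5Q .
\]
On the other hand, if $l\neq k$ and $\ell(k,l)\le\eta$, the interval of $l$ lies within distance $2\eta\,\mm(S)$ of $\phi(k)$. For fixed $k$, the set of such $l$ has $\mm$-measure at most $4\eta\,\mm(S)$. Using \eqref{qdelta} for these edges, we obtain
\[
\mm(S)=\sum_{k\in S}\sum_lq_{kl}\le Q+\frac{5Q}\eta+8\delta^2\eta^3\mm(S)^2\le\frac{6Q}\eta+\frac{\mm(S)}2 .
\]
Hence $Q\ge\eta\,\mm(S)/12$. We apply this to the level sets of $f^2$ and use Cauchy--Schwarz:
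\[
\frac\eta{12}\sum_k|k|^2f_k^2\le\frac12\sum_{k,l}q_{kl}|f_k^2-f_l^2|\le\cE(f)^{1/2}\Big(2\sum_k|k|^2f_k^2\Big)^{1/2}.\qedhere
\]
\end{proof}

The next inequality reflects the convexity of the Wigner--Yanase skew information \cite{WY}. We prove it directly.

\begin{lemma}\label{rows}
Let $Y=\Pi_nY\Pi_n$ be self-adjoint and $h_k=\|Ye_k\|$. Then $4\nu\,\cE(h)\le\cD(Y)$.
\end{lemma}

\begin{proof}
Let $Y_{kl}=\langle Ye_l,e_k\rangle$. Expressing sines and cosines through exponentials, we find
\[
\cD(Y)=2\varepsilon\sum_m\theta_m^2\sum_{k,l}|Y_{kl}P_mk-Y_{k+m,l+m}P_ml|^2 .
\]
Expand the square, and use $2|P_mk||P_ml|\le|P_mk|^2+|P_ml|^2$ and $|Y_{kl}|=|Y_{lk}|$. The inner sum is at least
\[
\sum_{k,l}|P_mk|^2\big(|Y_{kl}|-|Y_{k+m,l+m}|\big)^2\ge\sum_k|P_mk|^2(h_k-h_{k+m})^2 .\qedhere
\]
\end{proof}

\subsection{The size of the martingale term}

\begin{proposition}\label{mart}
In the setting of Theorem \ref{rate}, if $\|u_0\|\le1$, then $\E|M_T(e_k)|^2\le C\delta^2|k|^2$ for all $k$.
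\end{proposition}

\begin{proof}
By \eqref{qv} and weak lower semicontinuity, it suffices to prove that $\sum_lq_{kl}A_l\le C\delta^2|k|^2$ for the Galerkin approximations. In this proof $u$ denotes one of them, so that $A$ has finite support.

For a finitely supported $g\ge0$ on $\Z^d_0$, let
\[
g^{(j)}=\min\{\lambda\ge0:\mm(\{g>\lambda\})\le\mm_j\},\qquad T_jg=\min\{(g-g^{(j+1)})_+,\ g^{(j)}-g^{(j+1)}\}.
\]
The sequence $g^{(j)}$ is nonincreasing and eventually zero, and $\mm(\{g\ge g^{(j)}\})>\mm_j$. Lemma \ref{FK} applied to $T_jg$ gives
\begin{equation}\label{levels}
(g^{(j)}-g^{(j+1)})^2\le C\delta^2\,2^{-j/3}\,\cE(T_jg).
\end{equation}
We write $\lambda_j=A^{(j)}$ and $S_j=\{A>\lambda_j\}$.

\emph{Step 1: a bound with a small loss.} Let $\epsilon=1/(4d+8)$, $p=1+\epsilon$ and $g_k^2=\int_0^T\|\rho^{p/2}e_k\|^2\diff t$. Lemmas \ref{schatten} and \ref{rows}, with the triangle inequality in $L^2(0,T)$, give $\cE(g)\le C$. Since $\cE(T_jg)\le\cE(g)$, we deduce from \eqref{levels} that $g^{(j)}\le C\delta\,2^{-j/6}$. By Jensen's inequality $\langle\rho e_k,e_k\rangle^p\le\|\rho^{p/2}e_k\|^2$, so that $A_k\le Cg_k^{2/p}$. Hence $\lambda_j\le C(\delta\,2^{-j/6})^{2/p}$.

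Let $J\ge0$ be the least integer with $2^J\ge\delta^{-6\epsilon}$. Then
\[
\lambda_J\le C\delta^2,\qquad\lambda_0\le C\delta^{2-2\epsilon}.
\]
By Lemma \ref{FK} with $j=0$,
\[
\sum_{k\in S_J}|k|^2g_k^2\le2\sum_k|k|^2(g_k-g^{(0)})_+^2+2(g^{(0)})^2\mm_J\le C2^J .
\]
H\"older's inequality then gives $\sum_{S_J}|k|^2A_k\le C2^{J/p}\mm_J^{1-1/p}\le C\delta^{-8\epsilon}$. Moreover, any finite $S\subset\Z^d_0$ satisfies $\#S\le C\mm(S)^{d/(d+2)}$. Since $4/(d+2)=16\epsilon$, we get $\#S_J\le C\delta^{-2+10\epsilon}$. Altogether,
\begin{equation}\label{product}
\lambda_0\cdot\#S_J\cdot\sum_{k\in S_J}|k|^2A_k\le C .
\end{equation}

\emph{Step 2: the energy flux.} Let $\lambda\in[\lambda_J,\lambda_0]$, $S=\{A>\lambda\}\subset S_J$ and $u_S=\sum_{k\in S}u_ke_k$. Define
\[
\Theta(\lambda)=\sum_{k\in S,\,l\notin S}q_{kl}(A_k-A_l).
\]
Summing \eqref{balance} over $S$, we get $2\nu\Theta(\lambda)\le1+2\re\int_0^T\E\langle b\cdot\nabla u,u_S\rangle\diff t$. We split $u=u_S+(u-u_S)$. For the first part, $2\re\langle b\cdot\nabla u_S,u_S\rangle\le\|\dv b\|_\infty\|u\|^2\le C$. For the second, note that $\beta_m=\sup_t|b_m(t)|$ decays faster than any power of $|m|$, and that $|l|\le|k|(1+|k-l|)$. Its contribution is thus at most
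\[
2\sum_{k\in S}\ \sum_{l\in\Z^d_0\setminus S}\beta_{k-l}|l|\sqrt{A_kA_l}\le C\sqrt\lambda\sum_{k\in S}|k|\sqrt{A_k}\le C,
\]
by Cauchy--Schwarz and \eqref{product}. Therefore $\Theta\le C$ on $[\lambda_J,\lambda_0]$.

\emph{Step 3: removal of the loss.} Let $j<J$ and $f=T_jA=\int_{\lambda_{j+1}}^{\lambda_j}\mathbf 1_{\{A>\lambda\}}\diff\lambda$. Then
\[
\cE(f)\le\frac12\sum_{k,l}q_{kl}(f_k-f_l)(A_k-A_l)=\int_{\lambda_{j+1}}^{\lambda_j}\Theta(\lambda)\diff\lambda\le C(\lambda_j-\lambda_{j+1}).
\]
By \eqref{levels}, $\lambda_j-\lambda_{j+1}\le C\delta^22^{-j/3}$. Summing over $j<J$ gives $\lambda_0\le C\delta^2$.

By \eqref{qdelta}, $\sum_{l\in S_0}q_{kl}\le2\delta^2|k|^2\mm_0=|k|^2/8$. It follows that
\[
\frac78\sum_k|k|^2(A_k-\lambda_0)_+\le\Theta(\lambda_0)\le C .
\]
Using \eqref{q} and \eqref{qdelta} once more, we conclude that
\[
\sum_lq_{kl}A_l\le\lambda_0|k|^2+2\delta^2|k|^2\sum_l|l|^2(A_l-\lambda_0)_+\le C\delta^2|k|^2 .\qedhere
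\]
\end{proof}

\subsection{Proof of Theorem \ref{rate}}

Let $\|u_0\|\le1$ and $w=u-v$. Solving \eqref{weak} mode by mode, we have
\[
w(t)=Z(t)+\int_0^te^{\nu(t-t')\Delta}(b\cdot\nabla w)(t')\diff t',\qquad Z_k(t)=-\int_0^te^{-\nu|k|^2(t-t')}\diff M_{t'}(e_k).
\]
Since $b$ is smooth, for any $s\geq0$ the first integrand has $H^{-s}$ norm at most $C(t-t')^{-1/2}\|w(t')\|_{H^{-s}}$. By the singular Gronwall lemma, almost surely
\[
c\sup_t\|Z(t)\|_{H^{-s}}\le\sup_t\|w(t)\|_{H^{-s}}\le C\sup_t\|Z(t)\|_{H^{-s}} .
\]
So it suffices to estimate $Z$. The case $s=0$ also shows that $\sup_t\|Z(t)\|\le C$.

\emph{Upper bounds.} Integration by parts gives $\sup_t|Z_k(t)|\le2\sup_t|M_t(e_k)|$. By Doob's inequality and Proposition \ref{mart}, for every $R\ge1$,
\[
\E\sup_t\|Z(t)\|_{H^{-s}}^2\le C\delta^2\sum_{0<|k|\le R}|k|^{2-2s}+CR^{-2s}.
\]
If $s>1+d/2$ we let $R\to\infty$. If $s<1+d/2$ we take $R=\delta^{-2/(d+2)}$. This proves both upper bounds.

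\emph{Lower bounds.} Let $l\ne0$ and $u_0=\sqrt2\cos(l\cdot x)$. Then $v_l(0)=1/\sqrt2$ and $|\dot v_l|\le C|l|^2$. Hence $\E|u_l(t)|^2\ge|v_l(t)|^2\ge1/4$ up to a time $t_l=c|l|^{-2}\le T$. By the It\^o isometry and \eqref{qv},
\begin{equation}\label{lower}
\E|Z_k(t_l)|^2\ge c\,q_{kl}\,|l|^{-2}\qquad\text{whenever }|k|\le3|l| .
\end{equation}
For i), choose $m$ with $|\theta_m|=\delta|m|$. Since $\tr P_m=d-1$, some coordinate vector $k$ satisfies $|P_mk|^2\ge(d-1)/d$. With $l=k+m$ we have $1\le|l|\le2|m|$ and $q_{kl}\ge\theta_m^2$. So \eqref{lower} gives $\E\|Z(t_l)\|^2_{H^{-s}}\ge c\delta^2$.

For the shell in ii), $\delta$ is comparable to $N^{-1-d/2}$. Take $l=N\mathbf e_1$. Then $q_{kl}=0$ unless $|k|\le3N$, and $\sum_kq_{kl}=|l|^2$. Summing \eqref{lower} over $k$, we obtain
\[
\E\|Z(t_l)\|^2_{H^{-s}}\ge cN^{-2s}\ge c\,\delta^{4s/(d+2)} .
\]
This completes the proof.\qed

\begin{thebibliography}{99}\small
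\bibitem{Agr} A. Agresti, \emph{On anomalous dissipation induced by transport noise}, arXiv:2405.03525.
\bibitem{BMM} F. Butori, A. Mayorcas, S. Morlacchi, \emph{Homogenisation of a passive scalar transported by locally supported white noise}, arXiv:2509.06878.
\bibitem{DKK} D. Dolgopyat, V. Kaloshin, L. Koralov, \emph{Sample path properties of the stochastic flows}, Ann. Probab. 32 (2004).
\bibitem{FGL1} F. Flandoli, L. Galeati, D. Luo, \emph{Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations}, J. Evol. Equ. 21 (2021).
\bibitem{FGL2} F. Flandoli, L. Galeati, D. Luo, \emph{Eddy heat exchange at the boundary under white noise turbulence}, Philos. Trans. Roy. Soc. A 380 (2022).
\bibitem{FGL3} F. Flandoli, L. Galeati, D. Luo, \emph{Quantitative convergence rates for scaling limit of SPDEs with transport noise}, J. Differential Equations 394 (2024); arXiv:2104.01740.
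\bibitem{Gal} L. Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020). Statements are numbered as in arXiv:1902.06960.
\bibitem{GL} L. Galeati, D. Luo, \emph{LDP and CLT for SPDEs with transport noise}, Stoch. Partial Differ. Equ. Anal. Comput. 12 (2024).
\bibitem{Hua} W. Huang, \emph{Scaling limits of stochastic transport equations on manifolds}, arXiv:2308.15350.
\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{LR} Y. Le Jan, O. Raimond, \emph{Integration of Brownian vector fields}, Ann. Probab. 30 (2002).
\bibitem{LT} D. Luo, B. Tang, \emph{Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus}, arXiv:2611.12003.
\bibitem{LTZ} D. Luo, B. Tang, G. Zhao, \emph{An elementary approach to mixing and dissipation enhancement by transport noise}, arXiv:2402.07484.
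\bibitem{Mau} M. Maurelli, \emph{Wiener chaos and uniqueness for stochastic transport equation}, C. R. Math. Acad. Sci. Paris 349 (2011).
\bibitem{Row} K. Rowan, \emph{The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous regularization}, preprint, 2025.
\bibitem{WY} E. P. Wigner, M. M. Yanase, \emph{Information contents of distributions}, Proc. Nat. Acad. Sci. USA 49 (1963).
\end{thebibliography}

\end{document}
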